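\documentclass{amsart}
\usepackage{amsmath,amsfonts}

\title{A short proof of Bryan's inequality for $\mathbf{Z}/2^{p}$ actions on spin 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\rt}{\sqrt{-1}}
\newcommand{\pin}{\operatorname{Pin}(2)}

\begin{document}

\begin{abstract}
Bryan showed that a non-degenerate $\Z/2^{p}$ action of odd type on a spin
4-manifold improves Furuta's 10/8 inequality by $p$. We give a shorter proof,
which under the same hypotheses improves it by $2p-1$.

We write the Seiberg-Witten equations in terms of the spinor alone and use only
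a finite abelian group of their symmetries. The inequality then says that the
mean value of one virtual character is an integer.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a smooth, closed, connected spin 4-manifold with $b_{1}(X)=0$, and put
$k=-\sigma(X)/16$ and $m=b_{2}^{+}(X)$. Furuta's 10/8 theorem \cite{Fu} states that
$$
2k+1\leq m
$$
whenever $m\neq 0$. In 1997 Bryan \cite{Br} found that symmetries of $X$ force a
larger gap between $2k$ and $m$.

Let $\tau:X\to X$ be an orientation preserving diffeomorphism of order $2^{p}$,
with $p\geq 1$. The action it generates is {\em spin} if $\tau$ lifts to the spin
bundle. Its type is {\em even} or {\em odd} according as the $2^{p}$-th power of
the lift is the identity or the non-trivial deck transformation. Write $X_{i}$ for
the quotient of $X$ by the subgroup of order $2^{i}$, and $m_{i}=b_{2}^{+}(X_{i})$,
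so that $m=m_{0}\geq m_{1}\geq\cdots\geq m_{p}$. The main theorem of \cite{Br} is
the following.

\begin{thm}[Bryan {\cite[Theorem 1.2]{Br}}]\label{thm:bryan}
Let $\tau$ generate a spin $\Z/2^{p}$ action of odd type, and assume that
\begin{equation}\label{eq:hyp}
m_{1}>\cdots>m_{p}>0\qquad\text{and}\qquad m-m_{1}\neq 2k .
\end{equation}
Then $2k+1+p\leq m$.
\end{thm}

The purpose of this note is to give a simpler proof. It yields a bound which
contains Theorem \ref{thm:bryan} and is strictly stronger when $p\geq 2$.

\begin{thm}\label{thm:main}
Under the hypotheses of Theorem \ref{thm:bryan},
$$
2k+2p\leq m .
$$
More precisely, $2k+2p+2-\delta\leq m$, where $\delta\in\{0,1,2\}$ counts how many
of the two integers $m_{p}$ and $m_{p-1}-m_{p}$ are odd.
\end{thm}

The bound is attained for $p=1$ and $p=2$ (Example \ref{ex:sharp}). The companion
results of \cite{Br} take one further paragraph each.

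\begin{thm}[Bryan {\cite[Theorems 1.3 and 1.4]{Br}}]\label{thm:even}
Let $\Gamma=(\Z/2)^{q}$ act smoothly on $X$, and suppose that the action lifts to
an action of $\Gamma$ on the spin bundle. If $b_{2}^{+}(X/\Gamma)\neq 0$ and
$b_{2}^{+}(X/\gamma)\neq m$ for all $\gamma\neq 1$ in $\Gamma$, then
$2k+1+q\leq m$.
\end{thm}

The lifting hypothesis is the sense in which Bryan's proof uses even type. The case
$q=1$ is that of an even involution, and $q=0$ is Furuta's theorem.

\begin{thm}[Bryan {\cite[Theorem 1.5]{Br}}]\label{thm:nonzero}
If $k>0$, then $m_{p}\neq 0$ for every spin $\Z/2^{p}$ action, even or odd.
\end{thm}

We keep the general strategy of Furuta and Bryan, which is to approximate the
Seiberg-Witten equations by a finite dimensional map and study its $K$-theoretic
degree. Bryan doubles this map and regards it as equivariant for a twisted product
of $\pin$ and $\Z/2^{p}$. He determines the representation ring of that group,
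decomposes the index in it, applies tom Dieck's character formula, and solves for
all the coefficients of the degree. Three changes remove most of this work.
\begin{enumerate}
\item We solve for the connection before approximating. The approximation then
takes one paragraph, and its domain consists only of spinors.
\item We use only an abelian group of order $2^{p+2}$. All but three of its
elements fix no non-zero spinor, and at each such element the degree is a quotient
of two determinants. The Thom isomorphism is needed only for sums of lines, where
it does not require the elliptic operators of \cite{At2}.
\item We do not determine the degree. One orthogonality relation for characters
gives the inequality.
\end{enumerate}
The better constant arises because an odd action puts its own complex structure on
the spinors, so that the map need not be doubled.

Bryan's method remains the standard one; see \cite[Appendix A]{NT} for a recent
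account. Related inequalities for $\Z/2^{p}$ actions are due to Fang \cite{Fa} and
Kim \cite{Ki}, and Montague \cite{Mon} extends Theorem \ref{thm:bryan} to manifolds
with boundary. The closest precedent for our argument is Konno's proof of Furuta's
theorem using only $\Z/4\subset\pin$ \cite[Section 3]{Ko}, which builds on Kato
\cite{Ka}. The involution $JI$ below is the symmetry studied by Kato, and the
vanishing statements in Section \ref{subsec:main} are counterparts of those in
\cite[Lemma 3.4]{Br}. Correcting parities by stabilization, in place of doubling, is
a device of Manolescu \cite{Ma}. Montague uses it equivariantly, and the parity
refinement in Theorem \ref{thm:main} for $p=1$ is essentially in \cite{Mon}. We have
not seen the bound $2k+2p\leq m$ stated for $p\geq 2$. Eliminating a potential by a
Green's operator is a familiar step for equations of Maxwell-Dirac type.

The proof of Theorem \ref{thm:main} quotes three standard theorems: compactness of
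the Seiberg-Witten moduli space, the ordinary index formula for the Dirac operator,
and the Thom isomorphism for finite abelian groups. No assumption on the sign of $k$
is needed. Section \ref{sec:SW} constructs the finite dimensional map, Section
\ref{sec:K} proves the theorems, and Section \ref{sec:app} records the effect on
genus bounds. Results of \cite{Br} are used only in Section \ref{sec:app}.

\section{Seiberg-Witten Theory}\label{sec:SW}

Let a finite group act on $X$ preserving the spin structure, and choose an invariant
metric. The spinor bundles $S^{\pm}$ are quaternionic line bundles, and we write
$\rt$ and $J$ for two anticommuting unit imaginary quaternions. The Dirac operator
$D:\Gamma(S^{+})\to\Gamma(S^{-})$ and the lifts of the group elements are
$\HH$-linear and commute. Let $H$ be the $m$-dimensional real vector space of
imaginary self-dual harmonic forms, and let $\pi$ be the $L^{2}$ projection onto it.
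The part of $H$ fixed by a subgroup has dimension $b_{2}^{+}$ of the quotient.

Let $\rho$ denote Clifford multiplication, and define an imaginary self-dual form
$Q(\phi)$ by $\rho(Q(\phi))=\phi\otimes\phi^{*}-\frac12|\phi|^{2}$. The
Seiberg-Witten equations for an imaginary 1-form $a$ and a positive spinor $\phi$ are
\begin{equation}\label{eq:SW}
D\phi+\rho(a)\phi=0,\qquad d^{+}a=Q(\phi),\qquad d^{*}a=0 .
\end{equation}
Since $b_{1}(X)=0$, the compactness theorem \cite{KM}, \cite[Chapter 5]{Mor} says
that the solutions in $L^{2}_{3}$ (three derivatives in $L^{2}$) are smooth and form
a compact set in the $C^{\infty}$ topology.

By a {\em symmetry} we mean a lift of a group element, a unit complex number, or
$J$. On imaginary forms, the unit complex numbers act trivially and $J$ acts as
$-1$. Every term of (\ref{eq:SW}) is equivariant for the symmetries.

\begin{lem}\label{lem:approx}
There are finite dimensional quaternionic subspaces $V\subset\Gamma(S^{+})$ and
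$W\subset\Gamma(S^{-})$, preserved by the symmetries, with
$\dim_{\HH}V-\dim_{\HH}W=k$, and a proper equivariant map
$$
f:V\to W\oplus H\qquad\text{with}\qquad f^{-1}(0)=\{0\}.
$$
\end{lem}

\begin{proof}
As $b_{1}(X)=0$, Hodge theory gives for each $\phi$ a unique $a(\phi)$ with
$d^{*}a(\phi)=0$ and $d^{+}a(\phi)=Q(\phi)-\pi Q(\phi)$. Put
$c(\phi)=\rho(a(\phi))\phi$. Then (\ref{eq:SW}) is equivalent to $a=a(\phi)$ and
\begin{equation}\label{eq:spinor}
D\phi+c(\phi)=0,\qquad \pi Q(\phi)=0 .
\end{equation}
Multiplication is continuous on $L^{2}_{3}$, so the cubic map
$c:L^{2}_{3}\to L^{2}_{3}$ is continuous and bounded on bounded sets. Define the
Sobolev norms of spinors by powers of $1+D^{*}D$ and $1+DD^{*}$, so that they are
invariant. By compactness there is an $R>0$ such that (\ref{eq:spinor}) has no
solution of $L^{2}_{3}$ norm $R$.

Let $V_{\lambda}$ and $W_{\lambda}$ be the sums of the eigenspaces of $D^{*}D$ and
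$DD^{*}$ with eigenvalue at most $\lambda$. Their complex dimensions differ by
$\operatorname{ind}D=-\sigma(X)/8=2k$. The orthogonal projections $P_{\lambda}$ onto
$W_{\lambda}$ have norm at most 1 on $L^{2}_{3}$ and tend strongly to the identity.
We claim that for large $\lambda$ the equivariant map
$$
V_{\lambda}\to W_{\lambda}\oplus H,\qquad
\phi\mapsto\bigl(D\phi+P_{\lambda}c(\phi),\ \pi Q(\phi)\bigr)
$$
has no zero of norm $R$. Otherwise there are such zeros $\phi_{\lambda}$ along a
sequence $\lambda\to\infty$. Then $D\phi_{\lambda}=-P_{\lambda}c(\phi_{\lambda})$ is
bounded in $L^{2}_{3}$, so $\phi_{\lambda}$ is bounded in $L^{2}_{4}$. A subsequence
converges in $L^{2}_{3}$, and its limit is a solution of (\ref{eq:spinor}) of norm
$R$, a contradiction.

Fix a large $\lambda$. Restrict the map to the sphere of radius $R$, and extend the
restriction by $f(t\phi)=tf(\phi)$ for $t\geq 0$.
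\end{proof}

\section{Equivariant $K$-theory}\label{sec:K}

\subsection{The Thom isomorphism and the $K$-theoretic degree}

Let $G$ be a finite abelian group, let $R(G)$ be its ring of virtual characters, and
let $K_{G}$ denote equivariant $K$-theory with compact supports. We use the
following facts \cite[Sections 2 and 3]{Se}; see also \cite{At1}. For a complex
representation $V$, the $R(G)$-module $K_{G}(V)$ is free on the Bott class
$\lambda(V)$, which is compatible with restriction to subgroups. The restriction of
$\lambda(V)$ to a subrepresentation $V'$ is $\lambda(V')$ times the virtual
character $g\mapsto\det(1-g\,|\,V/V')$. On spaces with trivial action, $K_{G}$ is
naturally $R(G)\otimes K$.

The next lemma is classical (see \cite{AT} and \cite[Section 9.7]{tD}), and we
include its proof. A superscript $g$ denotes the subspace fixed by $g$.

\begin{lem}\label{lem:degree}
Let $f:V\to U$ be a proper equivariant map between complex representations of $G$,
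with $f(0)=0$. There is an $\alpha\in R(G)$ such that, for each $g\in G$:
\begin{enumerate}
\item[(i)] $\alpha(g)\det(1-g\,|\,V)=\det(1-g\,|\,U)$. In particular,
$\alpha(g)=0$ if $V^{g}=0$ and $U^{g}\neq 0$.
\item[(ii)] $\alpha(g)=0$ if $f^{*}:K(U^{g})\to K(V^{g})$ is zero. This is so
whenever $f(V^{g})$ lies in a real subspace $E\subset U^{g}$ with
$\dim_{\R}E\neq\dim_{\R}V^{g}$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $\alpha$ by $f^{*}\lambda(U)=\alpha\,\lambda(V)$. Restricting this equation
to the origin gives (i). For (ii), restrict it to the group $\langle g\rangle$ and
the subspace $V^{g}$. The left side becomes zero by hypothesis, so
$\alpha(g)\det(1-g\,|\,V/V^{g})=0$, and this determinant is non-zero. Finally, the
one-point compactifications of $V^{g}$ and $E$ are spheres of different dimensions.
A map between them is zero on reduced rational cohomology, and hence on reduced
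$K$-theory, since the Chern character is injective for spheres.
\end{proof}

\subsection{Proof of Theorems \ref{thm:bryan} and \ref{thm:main}}\label{subsec:main}

Take $f:V\to W\oplus H$ from Lemma \ref{lem:approx}. Let $\eta$ be a lift of $\tau$
and put $N=2^{p}$. Because the action is odd, $\eta^{N}$ acts as $-1$ on spinors and
trivially on $H$, just as $J^{2}$ does. Thus $f$ is equivariant for the abelian group
$$
G=\{\eta^{j},\,J\eta^{j}\ :\ j\in\Z/2N\},\qquad J^{2}=\eta^{N},
$$
of order $4N$. Every non-trivial element of $\langle\eta\rangle$ has $\eta^{N}$ among
its powers, and so fixes no non-zero spinor.

\medskip
{\em Complex structures.} Make $V$ and $W$ complex representations of $G$ by means
of $I=\eta^{N/2}$, whose square is $-1$. The operator $\rt$ anticommutes with the
involution $JI$, and so interchanges its two eigenspaces, which are $\{J=-I\}$ and
$\{J=I\}$. Each is therefore half of the whole space, in $V$ and in $W$ alike. Since
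$(1-\rt)(1+\rt)=2$, it follows that
\begin{gather}
\det(1-g\,|\,V)=2^{\dim_{\HH}V},\quad \det(1-g\,|\,W)=2^{\dim_{\HH}W}
\qquad\text{for } g=J^{\pm1},\label{eq:det}\\
\dim_{\R}V^{g}-\dim_{\R}W^{g}=2k\qquad\text{for } g=J^{\pm1}I.\label{eq:dim}
\end{gather}

The eigenvalues $1$ and $-1$ of $\eta$ on $H$ have multiplicities $m_{p}$ and
$m_{p-1}-m_{p}$. Make both even by adding a sum $L$ of $\delta$ real lines, on each
of which $J=-1$ and $\eta=\pm1$. Then $H\oplus L$ is a sum of planes on which $G$
acts by rotations, so it is a complex representation of dimension $n=(m+\delta)/2$.
Regard $f$ as a map into $U=W\oplus H\oplus L$, and let $\alpha$ be given by Lemma
\ref{lem:degree}.

\medskip
{\em Values of $\alpha$.} As $J=-1$ on $H\oplus L$, part (i) and (\ref{eq:det}) give
$$
\alpha(J)=\alpha(J^{-1})=2^{n-k}.
$$
We claim that $\alpha(g)=0$ for all $g\neq 1,J,J^{-1}$. If $g=\eta^{j}\neq1$, then
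$V^{g}=0$ and $\dim H^{g}\geq m_{p}>0$, so (i) applies. Otherwise $g=J\eta^{j}$,
where $\tau^{j}$ has order $2^{i}$ with $1\leq i\leq p$. Now $H^{g}$ is the
$(-1)$-eigenspace of $\tau^{j}$, so
$$
\dim H^{g}=m_{i-1}-m_{i}.
$$
\begin{itemize}
\item If $i\geq2$, then $g^{2}\in\langle\eta\rangle$ covers $\tau^{2j}\neq1$, so
$V^{g}=0$. Also $H^{g}\neq0$ by (\ref{eq:hyp}), and (i) applies.
\item If $i=1$, then $g=J^{\pm1}I$, and $f$ maps $V^{g}$ into $E=W^{g}\oplus H^{g}$.
By (\ref{eq:dim}) and (\ref{eq:hyp}) we have
$\dim_{\R}E-\dim_{\R}V^{g}=m-m_{1}-2k\neq0$, and (ii) applies.
\end{itemize}

{\em Averaging.} Let $\chi$ be the character of $G$ with $\chi(J)=\rt$ and
$\chi(\eta)$ a primitive $2N$-th root of unity. The virtual character
$\alpha\cdot(1-\chi)$ vanishes at the identity, and hence everywhere except at
$J^{\pm1}$. Its mean value is
$$
\frac{1}{|G|}\sum_{g\in G}\alpha(g)\bigl(1-\chi(g)\bigr)
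=\frac{2^{n-k}\bigl((1-\rt)+(1+\rt)\bigr)}{2^{p+2}}=2^{\,n-k-p-1}.
$$
The mean value of a virtual character is an integer. Therefore $n\geq k+p+1$, that is,
$$
m\ \geq\ 2k+2p+2-\delta\ \geq\ 2k+2p\ \geq\ 2k+1+p .
$$
This proves both theorems. \qed

\begin{rem}\label{rem:redundant}
For $1\leq i\leq p-1$ the number $m_{i-1}-m_{i}$ is even, because $\tau^{2^{p-i-1}}$
is a complex structure on the $(-1)$-eigenspace of $\tau^{2^{p-i}}$. So for $p\geq2$
the first condition in (\ref{eq:hyp}) gives
$$
m_{1}\geq m_{p}+2p-3 .
$$
When $p\geq3$ this is at least $p+1$, and the conclusion of Theorem \ref{thm:bryan}
holds also if $m-m_{1}=2k$. Thus for $p\geq 3$ that theorem does not need the second
condition in (\ref{eq:hyp}).
\end{rem}

\subsection{Proof of Theorem \ref{thm:even}}

Let $G=\langle J\rangle\times\Gamma$, of order $2^{q+2}$. The complex structure $I$
is no longer available, so we apply Lemma \ref{lem:degree} to $f\times f$, viewed as
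a map from $V_{\C}=V\otimes_{\R}\C$ to $U=(W\oplus H)\otimes_{\R}\C$. By (i),
$\alpha(J^{\pm1})=2^{m-2k}$. If $g=J^{\pm1}\gamma$ with $1\neq\gamma\in\Gamma$, then
$g^{2}=-1$ on $V$ and $\dim H^{g}=m-b_{2}^{+}(X/\gamma)>0$, so $\alpha(g)=0$ by (i).
Every remaining $g$ lies in $\langle J^{2}\rangle\times\Gamma$, and so commutes with
the circle $S^{1}$ of symmetries. This circle acts freely on the unit sphere
$S(V_{\C}^{g})$, and it fixes a point of $S(U^{g})$ because $H^{\Gamma}\neq0$. If the
two spheres have different dimensions, (ii) applies. If both have dimension $d$,
then $S^{1}$-maps between them are sections of an $S^{d}$-bundle over the
$(d-1)$-manifold $S(V_{\C}^{g})/S^{1}$. Any two such sections are homotopic, and one
of them comes from a constant map. So the map $V_{\C}^{g}\to U^{g}$ has degree zero,
and (ii) applies again. Thus $\alpha$ is supported on $J^{\pm1}$, and its mean value
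$2^{m-2k-1-q}$ is an integer. \qed

\subsection{Proof of Theorem \ref{thm:nonzero}}

We argue one eigenspace at a time; for actions of prime order the resulting
inequalities are in \cite{Ba}. Suppose that $m_{p}=0$. Let $V_{z}$ and $W_{z}$ be
the $z$-eigenspaces of a lift $\eta$ of $\tau$, for the complex structure $\rt$. The
fixed space of $z^{-1}\eta$ in $V$ is $V_{z}$, and its fixed space in $W\oplus H$ is
$W_{z}$, since $H^{\eta}=0$. Hence $f$ restricts to an odd map $V_{z}\to W_{z}$ which
vanishes only at the origin. The Borsuk-Ulam theorem gives
$\dim V_{z}\leq\dim W_{z}$, and summing over $z$ gives $k\leq0$. \qed

\section{Applications}\label{sec:app}

Let $M$ be a smooth, closed, oriented, simply connected 4-manifold, and let
$\Sigma\subset M$ be a smoothly embedded connected oriented surface of genus $g$.
Assume that $[\Sigma]$ is $2^{p}$ times a characteristic class. By
\cite[Section 4.1]{Br}, the $2^{p}$-fold cyclic cover $X$ branched along $\Sigma$ is
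spin, has $b_{1}(X)=0$, and carries a spin action of odd type, with
\begin{align*}
16k&=-2^{p}\sigma(M)+\frac{4^{p}-1}{3\cdot2^{p}}[\Sigma]^{2},\\
m_{i}&=2^{p-i}b_{2}^{+}(M)+(2^{p-i}-1)g-\frac{4^{p-i}-1}{6\cdot2^{p-i}}[\Sigma]^{2}.
\end{align*}
When $b_{2}^{+}(M)\geq3$, the term $1+p$ in Bryan's genus bound
\cite[Theorem 4.2]{Br} can be replaced by $2p$.

\begin{cor}
If $b_{2}^{+}(M)\geq3$ and the numbers $m_{1},\ldots,m_{p}$ are distinct, then
$$
g\geq\frac{1}{2^{p}-1}\left[\frac54\left(\frac{4^{p}-1}{6\cdot2^{p}}[\Sigma]^{2}
-2^{p-1}\sigma(M)\right)+2p-2^{p-1}b_{2}(M)\right].
$$
\end{cor}

\begin{proof}
The inequality is a rearrangement of $2k+2p\leq m$. If $m-m_{1}\neq2k$, apply
Theorem \ref{thm:main}. If $m-m_{1}=2k$, we need $m_{1}\geq2p$. Since $m_{p}\geq3$,
this is clear for $p=1$ and follows from Remark \ref{rem:redundant} for $p\geq2$.
\end{proof}

\begin{example}\label{ex:sharp}
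Take $M=\mathbf{CP}^{2}$. For $p=1$, a smooth sextic with one trivial handle added
has $g=11$, and gives $k=1$ and $(m,m_{1})=(4,1)$. For $p=2$, a smooth quartic with
one trivial handle added has $g=4$, and gives $k=1$ and $(m,m_{1},m_{2})=(6,2,1)$.
Both actions satisfy (\ref{eq:hyp}), and both have $m=2k+2p$.
\end{example}

\end{document}
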